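\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\fp}{\operatorname{f.p.}\!\int}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{\textbf{Free energy of the 2D Coulomb gas at the birth of a gap:\\ A short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Allard and Lahiry expanded, down to the constant term, the free energy of a radial Coulomb gas at $\beta=2$ whose equilibrium density has a double zero along a circle inside the droplet. We give a short, self-contained proof of their theorem, for both the annulus and the disk. The term of order $n^{1/4}$ is split off exactly, and what remains near the circle converges by dominated convergence, so no matching of asymptotic regimes is needed. The same proof covers a zero of any even order. This establishes their conjecture on the partition function and identifies its constant term.
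\end{abstract}

\tableofcontents

\section{Introduction}

The two-dimensional Coulomb gas at inverse temperature $\beta=2$, in a potential $Q:\C\to\R\cup\{+\infty\}$, is the random configuration of $n$ points with law
\begin{equation}\label{eq:gas}
\frac1{Z_n}\prod_{1\leq i<j\leq n}|z_i-z_j|^2\prod_{j=1}^n e^{-nQ(z_j)}\,dA(z_j).
\end{equation}
Here $dA$ is Lebesgue measure, and the normalisation $Z_n$ is the partition function. For large $n$ the points are distributed according to the equilibrium measure $\mu_Q$, whose support $\mathbb S$ is called the droplet. This measure is the probability measure of least energy $I_Q$. The energy and the entropy are
\begin{equation}\label{eq:IE}
I_Q[\mu]:=\iint\log\frac1{|z-z'|}\,d\mu(z)\,d\mu(z')+\int Q\,d\mu,
\qquad
E_Q[\mu_Q]:=\int\log\Big(\frac{\Delta Q}4\Big)\,d\mu_Q ,
\end{equation}
where $\Delta=4\partial\bar\partial$.

The form of the large $n$ expansion of $\log Z_n$ was predicted by Zabrodin and Wiegmann \cite{ZW06}, and the terms down to order $n$ were established by Lebl\'e and Serfaty \cite{LS17}. For radial potentials with $\Delta Q>0$ on the droplet, Byun, Kang and Seo \cite{BKS23} reached the constant term. They write $Z_n$ as a product of norms of monomials, expand each norm by Laplace's method, and add the results by the Euler--Maclaurin formula. This scheme has since been extended to spectral gaps \cite{ACC23}, hard walls \cite{AFLS25}, singular weights \cite{N25} and the cylinder \cite{SF26}.

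Allard and Lahiry \cite{AL25} applied it to the critical case in which $\Delta Q$ has a double zero on a circle inside the droplet, and discovered a term of order $n^{1/4}$. Theirs is the only proof of this result that we know. It isolates an $n$-dependent window of indices, in which the norms are expanded to two orders in terms of two Pearcey-like integrals. Four sums are then evaluated, and two of them contain divergent terms which depend on the window and cancel. The non-critical terms and the passage from the annulus to the disk are taken from \cite{BKS23}.

The proof given here rests on two observations.
\begin{itemize}
\item \emph{One can sum before expanding.} As a function of the degree, the logarithm of the norm is the cumulant generating function of a log-concave measure. Its third derivative is small, even at the critical circle. One application of the Euler--Maclaurin formula therefore turns the exact sum into an integral.
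\item \emph{The critical circle can be removed by symmetry.} At signed distance $s$ from the circle, the non-Gaussian part of the integrand is exactly $G(s,h)/s^2$, where $h=(ns^4)^{-1/2}$ and $\partial_s^2G$ is bounded. The integral of $G(0,h)/s^2$ is the $n^{1/4}$ term. After pairing $s$ with $-s$, the rest of the integrand is bounded.
\end{itemize}
Thus the window, the second Pearcey-like integral and the cancellation all disappear, and no result of \cite{AL25} or \cite{BKS23} is used. The order of the zero plays no role in the argument, so we allow any even order.

The individual tools are known. The coordinate $\log|z|^2$ is the usual passage to the cylinder; see e.g.\ \cite{SF26}. Lemma~\ref{lem:convex} is a standard tail bound for log-concave laws; cf.\ \cite{Bo74}. Replacing a degenerate density by its leading Taylor term outside a small neighbourhood is a device used for Bergman kernels by Marinescu and Savale \cite[\S3]{MS23}. The subtraction of Taylor terms from a two-scale integral is in the spirit of the singular asymptotics lemma of Br\"uning and Seeley \cite{BS85}. For the disk, the lowest degrees are treated with Gamma functions, as in \cite{BKS23}.

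\section{Main results}

\subsection{Presentation of the model}\label{sec:model}

Let $Q(z)=q(|z|)$ be lower semicontinuous on $\C$, and finite and subharmonic on $\C\setminus\{0\}$, with
\[
\liminf_{|z|\to\infty}\frac{Q(z)}{2\log|z|}>1 .
\]
Fix an integer $m\geq1$ and put $k:=2m+2$. We assume that the droplet is $\mathbb S=\{r_0\leq|z|\leq r_1\}$, which is an annulus $\mathbb A_{r_0,r_1}$ if $r_0>0$ and a disk $\mathbb D_{r_1}$ if $r_0=0$, and that $Q$ is of class $\mathrm C^{2m+4}$ in a neighbourhood of $\mathbb S$. We also assume that $\Delta Q>0$ on $\mathbb S$, except on one circle of radius $r_*\in(r_0,r_1)$, where
\begin{equation}\label{eq:critical}
\partial_r^j\Delta Q(r_*)=0\quad(0\leq j<2m),\qquad \partial_r^{2m}\Delta Q(r_*)>0 .
\end{equation}
The model of \cite{AL25} is the case $m=1$, $k=4$, with a $\mathrm C^6$ potential.

We use two classical facts about radial potentials. The first is that $\mu_Q$ is rotation invariant, with $\mu_Q(\{|z|\leq r\})=rq'(r)/2$ for $r_0\leq r\leq r_1$ \cite[\S IV.6]{ST97}. The second follows from the orthogonality of the monomials \cite[\S15.3]{F10}:
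\begin{equation}\label{eq:product}
\frac{Z_n}{n!\,(2\pi)^n}=\prod_{j=1}^{n}\int_0^\infty r^{2j-1}e^{-nq(r)}\,dr .
\end{equation}

The critical term involves
\begin{equation}\label{eq:pearcey}
\varkappa_Q:=\frac{r_*}2\big(\partial_r^{2m}\Delta Q(r_*)\big)^{1/k},\qquad
P_m(y):=\frac{(1+y)^k-1-ky}{k!},\qquad
\mathcal P_m(\theta):=\int_\R e^{-\theta P_m(y)}dy,
\end{equation}
and the universal constant
\begin{equation}\label{eq:cm}
\mathfrak c_m:=\frac1{(2m)!}\int_\R \xi^{2m}\log\bigg(\frac{|\xi|^{m+1}}{\sqrt{2\pi(2m)!}}\,\mathcal P_m(\xi^k)\bigg)d\xi .
\end{equation}
In particular, $P_1(y)=\frac{y^2}4+\frac{y^3}{3!}+\frac{y^4}{4!}$ and $\mathfrak c_1=\frac12\int_\R\xi^2\log\big(\xi^2\mathcal P_1(\xi^4)/\sqrt{4\pi}\big)d\xi$.

The constant term involves a Hadamard finite part. If $f(t)=c_2(t-t_*)^{-2}+c_1(t-t_*)^{-1}+O(1)$ near an interior point $t_*$ of the interval of integration, then
\[
\fp f\,dt:=\lim_{\varepsilon\to0}\bigg(\int_{|t-t_*|>\varepsilon}f\,dt-\frac{2c_2}{\varepsilon}\bigg).
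\]
Equivalently, it is the increment over the interval of any primitive of $f$ that differs from $-c_2/(t-t_*)+c_1\log|t-t_*|$ by a continuous function. The second description shows that it is invariant under smooth changes of variable.

\subsection{Statement of results}

Write $\Lambda:=\partial_r\Delta Q/\Delta Q$ and $[H]_\alpha^\beta:=H(\beta)-H(\alpha)$, and set
\begin{align}
\mathcal F_Q[\mathbb A_{r_0,r_1}]&:=\frac1{24}\fp_{r_0}^{r_1}r\Lambda^2\,dr-\bigg[\frac1{12}\log\Big(\frac{r^2\Delta Q}4\Big)+\frac{r\Lambda}{16}\bigg]_{r_0}^{r_1},\label{eq:FA}\\
\mathcal F_Q[\mathbb D_{r_1}]&:=\frac1{24}\fp_{0}^{r_1}r\Lambda^2\,dr-\frac1{12}\log\Big(\frac{r_1^2\Delta Q(r_1)}4\Big)-\frac{r_1\Lambda(r_1)}{16}.\label{eq:FD}
\end{align}
These are the functionals of \cite{BKS23}, with the divergent integral replaced by its finite part.

\begin{theorem}\label{thm:main}
Let $Q$ be as in Section~\ref{sec:model}. Put $\chi=0$ if $\mathbb S$ is an annulus and $\chi=1$ if it is a disk. Then, as $n\to\infty$,
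\begin{equation}\label{eq:main}
\begin{aligned}
\log\Big(\frac{Z_n}{n!\,(2\pi)^n}\Big)={}&-n^2I_Q[\mu_Q]-\frac12n\log n+n\Big[\frac{\log(\pi/2)}2-\frac12E_Q[\mu_Q]\Big]\\
&+\mathfrak c_m\varkappa_Q\,n^{\frac1{2m+2}}+\chi\Big(\zeta'(-1)-\frac1{12}\log n\Big)+\mathcal F_Q[\mathbb S]+o(1),
\end{aligned}
\end{equation}
where $\zeta$ is the Riemann zeta function.
\end{theorem}

For $m=1$ this is \cite[Theorem 2.2]{AL25}. For $m\geq2$ it proves \cite[Conjecture 2.12]{AL25}, which asserts \eqref{eq:main} up to an error $O(\log n)$.

\begin{remark}
The constant term is written differently in \cite{AL25}. The integrand printed there still has a double pole at $r_*$ in general, so that integral must also be read as a finite part. Appendix~\ref{app:constant} checks that the two expressions agree.
\end{remark}

Section~\ref{sec:prelim} introduces the logarithmic coordinate. Section~\ref{sec:norms} studies the error in the Gaussian approximation of the norms, and Section~\ref{sec:sum} proves Theorem~\ref{thm:main}.

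\section{Preliminaries and notations}\label{sec:prelim}

\begin{notation}
We write $X\lesssim Y$ if $X\leq CY$, with $C$ independent of $n$ and of the running variables, and $X\asymp Y$ if also $Y\lesssim X$. The letter $c$ denotes a positive constant.
\end{notation}

Let $s=\log r^2$. The radii $r_0,r_*,r_1$ become $s_0,s_*,s_1$, and the droplet becomes the interval $S$ with endpoints $s_0$ and $s_1$. For the disk, $s_0=-\infty$. Define
\[
\phi(s):=q(e^{s/2}),\qquad \lambda(s):=\log\frac{\Delta Q(e^{s/2})}{4},\qquad a(s):=\phi''(s)=e^{s+\lambda(s)},\qquad\sigma(s):=\big(na(s)\big)^{-1/2}.
\]
Since $Q$ is subharmonic, $\phi$ is convex on $\R$. The measure $\mu_Q$ becomes $a\,ds$ on $S$, with distribution function $\phi'$. The function $a$ is of class $\mathrm C^{2m+2}$ near $S$ and vanishes to order $2m$ at $s_*$, with $a^{(2m)}(s_*)=\varkappa_Q^k$. In particular, $\lambda-2m\log|s-s_*|$ is of class $\mathrm C^2$.

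Formula \eqref{eq:product} now reads
\begin{equation}\label{eq:L}
\log\Big(\frac{Z_n}{n!\,\pi^n}\Big)=\sum_{j=1}^nL(j),\qquad L(x):=\log\int_\R e^{xt-n\phi(t)}dt .
\end{equation}
From now on the degree $x$ and the point $s\in S$ are tied by
\[
x=n\phi'(s),\qquad dx=na\,ds=\sigma^{-2}ds .
\]
Substituting $t=s+y$ in \eqref{eq:L} gives, for $s\neq s_*$, the exact formula
\begin{equation}\label{eq:split}
L(x)=xs-n\phi(s)+\frac12\log\frac{2\pi}{na(s)}+R(s),\qquad
R(s):=\log\bigg(\frac1{\sqrt{2\pi}\,\sigma}\int_\R e^{-nD_s(y)}dy\bigg),
\end{equation}
where
\begin{equation}\label{eq:D}
D_s(y):=\phi(s+y)-\phi(s)-\phi'(s)y=y^2\int_0^1(1-v)\,a(s+vy)\,dv .
\end{equation}
The last equality holds whenever $\phi$ is $\mathrm C^2$ between $s$ and $s+y$.

Fix $\eta\in(0,1)$ so small that $[s_*-3\eta,s_*+3\eta]\subset S$ and that, within distance $\eta$ of $S$, the function $\phi$ is $\mathrm C^{2m+4}$ and $a(s)\asymp e^s\min(|s-s_*|,1)^{2m}$. By homogeneity,
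\begin{equation}\label{eq:homog}
\int_0^1(1-v)(t+vy)^{2m}dv\asymp(|t|+|y|)^{2m},\qquad t,y\in\R .
\end{equation}
We use this in \eqref{eq:D} when $|s-s_*|\leq2\eta$, and $a(s+vy)\asymp a(s)\asymp e^s$ otherwise, to get
\begin{equation}\label{eq:lower}
D_s(y)\gtrsim a(s)y^2+e^sy^k,\qquad s\in S,\quad|y|\leq\eta .
\end{equation}

\begin{lemma}\label{lem:convex}
Let $f\geq0$ be convex on $\R$, with $f(0)=0$ and $f(\pm w)\geq\kappa$ for some $w,\kappa>0$. Let $Y$ have density proportional to $e^{-f}$. Then $\mathbb P(|Y|>jw)\leq e^{-j\kappa}$ for $j=1,2,\dots$. In particular, $\E|Y|^p\leq C_{p,\kappa}w^p$ for every $p>0$.
\end{lemma}

\begin{proof}
By convexity, $f(y+jw)\geq f(y)+j\kappa$ for $y\geq0$. Hence $\int_{jw}^\infty e^{-f}\leq e^{-j\kappa}\int_0^\infty e^{-f}$. The same argument applies on the negative half-line.
\end{proof}

\section{Asymptotic expansion of the norms}\label{sec:norms}

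By \eqref{eq:split}, only the remainder $R$ has to be understood. Away from $s_*$ this is the ordinary Laplace method, which we recall in order to check that it is uniform as $s\to-\infty$.

\begin{lemma}\label{lem:laplace}
Fix $\delta\in(0,\eta]$. Uniformly for $s\in S$ with $|s-s_*|\geq\delta$, as $\sigma=\sigma(s)\to0$,
\begin{equation}\label{eq:b}
R(s)=b(s)\sigma^2+O(\sigma^3),\qquad
b:=\frac5{24}\Big(\frac{a'}a\Big)^2-\frac18\frac{a''}a=\frac{(1+\lambda')^2}{12}-\frac{\lambda''}8 .
\end{equation}
\end{lemma}

\begin{proof}
Put $f:=D_s/a(s)$, so that $\sqrt{2\pi}\,e^{R(s)}=\int_\R e^{-f(\sigma u)/\sigma^2}du$. For $|y|\leq\delta/2$ we have $f''(y)=e^y\Delta Q(re^{y/2})/\Delta Q(r)$. This function is bounded away from zero and bounded in $\mathrm C^3$, uniformly in $s$. So for $|\sigma u|\leq\delta/2$, the exponent
\[
f(\sigma u)/\sigma^2=u^2\int_0^1(1-v)f''(v\sigma u)\,dv
\]
is $\gtrsim u^2$, and its $j$th derivative in $\sigma$, with $f$ fixed, is $O(|u|^{2+j})$ for $j\leq3$. Taylor's formula in $\sigma$ gives
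\[
e^{-f(\sigma u)/\sigma^2}=e^{-u^2/2}\bigg(1-\sigma\frac{a'}{a}\frac{u^3}6+\sigma^2\Big(\frac{a'^2}{a^2}\frac{u^6}{72}-\frac{a''}a\frac{u^4}{24}\Big)\bigg)+O(\sigma^3e^{-cu^2}).
\]
For $|y|\geq\delta/2$, convexity gives $f(y)\gtrsim|y|$, so the range $|\sigma u|>\delta/2$ contributes $O(e^{-c/\sigma^2})$. It remains to integrate, using that the fourth and sixth Gaussian moments are $3$ and $15$.
\end{proof}

Near $s_*$ we need only the integral of $R$. The next proposition is the main step of the proof.

\begin{proposition}\label{prop:critical}
As $n\to\infty$,
\[
\int_{s_*-\eta}^{s_*+\eta}na(s)R(s)\,ds=\mathfrak c_m\varkappa_Q\,n^{1/k}+\fp_{s_*-\eta}^{s_*+\eta}b(s)\,ds+o(1).
\]
\end{proposition}

\begin{proof}
Translate the variable so that $s_*=0$, and let $a_0(s):=\varkappa_Q^ks^{2m}/(2m)!$ be the leading Taylor term of $a$.

\medskip\noindent\textbf{Step 1: Localisation and rescaling.}
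Take a smooth function $0\leq\omega\leq1$, equal to $1$ on $[-2\eta,2\eta]$ and supported in $(-3\eta,3\eta)$. Replace $a$ by $\omega a+(1-\omega)a_0$, and define $D_s$ on $\R$ by the integral in \eqref{eq:D}. This does not change $D_s(y)$ for $|s|,|y|\leq\eta$, and $nD_s(\pm\eta)\gtrsim n$ by \eqref{eq:lower}. By Lemma~\ref{lem:convex}, $R$ changes only by $O(e^{-cn})$ on $[-\eta,\eta]$. We may therefore assume that $a(s)\asymp s^{2m}$ on $\R$, and that $a^{(2m+i)}$ is bounded and continuous for $i=0,1,2$.

Set $W(s,t):=a(st)/s^{2m}$. This is the $2m$-fold primitive in $t$, from $t=0$, of $a^{(2m)}(st)$. Hence it extends to $s=0$ by $W(0,t)=a_0(t)$, and on $\R^2$
\begin{equation}\label{eq:W}
W\asymp t^{2m},\qquad|\partial_s^i\partial_t^jW|\lesssim|t|^{2m+i-j}\quad(0\leq i,j\leq2),
\end{equation}
all these derivatives being continuous. For $s,h\in\R$ define
\[
\Psi(s,h,u):=u^2\int_0^1(1-v)\,W(s,1+vhu)\,dv,\qquad J(s,h):=\log\int_\R e^{-\Psi(s,h,u)}du .
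\]
For $s\neq0$ let $h_n=h_n(s):=(ns^k)^{-1/2}$. Then $nD_s(sh_nu)=\Psi(s,h_n,u)$ by \eqref{eq:D}. Also $\Psi(s,0,u)=W(s,1)u^2/2$, so that $|s|h_ne^{J(s,0)}=\sqrt{2\pi}\,\sigma$. Therefore
\begin{equation}\label{eq:RJ}
R(s)=J(s,h_n)-J(s,0).
\end{equation}

\medskip\noindent\textbf{Step 2: A uniform bound.}
We claim that $\partial_s^i\partial_h^2J$ is continuous and bounded on $\R^2$ for $i=0,1,2$. By \eqref{eq:homog} and \eqref{eq:W},
\[
\Psi\asymp u^2(1+|hu|)^{2m},\qquad|\partial_s^i\partial_h^j\Psi|\lesssim|u|^{2+j}(1+|hu|)^{2m+i}\quad(0\leq i,j\leq2).
\]
This justifies differentiation under the integral sign and gives the continuity. Let $w\in(0,1]$ solve $w(1+|h|w)^m=1$. Since $1+|hu|\leq(1+|h|w)(1+|u|/w)$ and $1+|h|w\leq1/w$, we get
\begin{equation}\label{eq:count}
|\partial_s^i\partial_h^j\Psi|\lesssim w^{j-i}\,(1+|u|/w)^{2m+6}.
\end{equation}
The function $\Psi$ is convex in $u$, because $\partial_u^2\Psi=W(s,1+hu)$, and $\Psi(s,h,\pm w)\asymp1$. By Lemma~\ref{lem:convex}, each moment of $|u|/w$ under the probability measure $e^{-\Psi-J}du$ is bounded uniformly in $s$ and $h$.

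Let $\E$ denote expectation under this measure. For $\partial=\partial_s$ or $\partial_h$ we have
\[
\partial J=-\E[\partial\Psi],\qquad\partial\,\E[X]=\E[\partial X]-\E[X\partial\Psi]+\E[X]\,\E[\partial\Psi].
\]
So $\partial_s^i\partial_h^2J$ is a finite linear combination of products of expectations of products of derivatives of $\Psi$. Each term contains, in total, $i$ derivatives in $s$ and two in $h$. By \eqref{eq:count} it is $O(w^{2-i})=O(1)$, which proves the claim.

The substitution $u\mapsto-u$ shows that $J$ is even in $h$, so $\partial_hJ(s,0)=0$. Since $na(s)h_n^2=W(s,1)/s^2$, Taylor's formula in $h$ turns \eqref{eq:RJ} into
\begin{equation}\label{eq:G}
na(s)R(s)=\frac{G(s,h_n)}{s^2},\qquad G(s,h):=W(s,1)\int_0^1(1-v)\,(\partial_h^2J)(s,vh)\,dv .
\end{equation}
By the claim and \eqref{eq:W}, $G$ is continuous, and $G$ and $\partial_s^2G$ are bounded on $\R^2$. For fixed $s\neq0$ we have $h_n\to0$ as $n\to\infty$. Comparing \eqref{eq:G} with Lemma~\ref{lem:laplace} gives $G(s,0)=s^2b(s)$ for $0<|s|\leq\eta$.

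\medskip\noindent\textbf{Step 3: Pairing $s$ with $-s$.}
Since $h_n$ is even in $s$,
\begin{equation}\label{eq:three}
\begin{aligned}
\int_{-\eta}^\eta naR\,ds={}&\int_\R\frac{G(0,h_n)}{s^2}\,ds\\
&+\int_0^\eta\frac{G(s,h_n)+G(-s,h_n)-2G(0,h_n)}{s^2}\,ds-2\int_\eta^\infty\frac{G(0,h_n)}{s^2}\,ds .
\end{aligned}
\end{equation}
The integrands on the second line are bounded by $\sup|\partial_s^2G|$ and $s^{-2}\sup|G|$, respectively. The function $aR$ is bounded for fixed $n$, so the integral over $\R$ converges absolutely as well. By dominated convergence, the second line tends to
\[
\int_0^\eta\Big(b(s)+b(-s)-\frac{2G(0,0)}{s^2}\Big)ds-\frac{2G(0,0)}\eta=\fp_{-\eta}^\eta b\,ds .
\]

It remains to compute the integral over $\R$. If $a$ is replaced by $a_0$, then $W(s,t)$ is replaced by $W(0,t)$. Hence, by \eqref{eq:G}, $G(0,h_n)/s^2$ is the function $naR$ formed with $a=a_0$. In that case, with $\xi=\varkappa_Qn^{1/k}s$, we have $nD_s(sy)=\xi^kP_m(y)$, and so
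\[
e^{R(s)}=\frac{|\xi|^{m+1}}{\sqrt{2\pi(2m)!}}\,\mathcal P_m(\xi^k),\qquad na_0(s)\,ds=\varkappa_Qn^{1/k}\frac{\xi^{2m}}{(2m)!}\,d\xi .
\]
The integral is therefore exactly $\mathfrak c_m\varkappa_Qn^{1/k}$.
\end{proof}

\section{Asymptotic expansion of \texorpdfstring{$Z_n$}{Zn}}\label{sec:sum}

We first sum over the degrees $j>N$. For the annulus we take $N=0$. For the disk, $N$ is a positive integer independent of $n$. We write $X\simeq Y$ if
\[
\lim_{n\to\infty}|X-Y|=0\quad\text{(annulus)},\qquad
\lim_{N\to\infty}\limsup_{n\to\infty}|X-Y|=0\quad\text{(disk)}.
\]
Define $\hat s\in S$ by $n\phi'(\hat s)=N$. Then
\begin{equation}\label{eq:small}
ne^{\hat s}\gtrsim1,\qquad
\sup_{\substack{\hat s\leq s\leq s_1\\|s-s_*|\geq\eta}}\sigma(s)\simeq0,\qquad
\int_{\hat s}^{s_1}\min(\sigma,1)\,ds\simeq0 .
\end{equation}
For the annulus, $\hat s=s_0$ is fixed and $\sigma\to0$ locally uniformly away from $s_*$, so this is immediate. For the disk, the same argument covers $s\geq s_*-\eta$. For $s\leq s_*-\eta$ we have $a\asymp\phi'\asymp e^s$. Thus $ne^{\hat s}\asymp N$ and $\sigma(s)\asymp N^{-1/2}e^{-(s-\hat s)/2}$ there, which gives \eqref{eq:small}.

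\begin{proposition}\label{prop:sum}
In both cases,
\begin{equation}\label{eq:sum}
\sum_{j=N+1}^nL(j)\simeq\int_N^nT(x)\,dx+\mathfrak c_m\varkappa_Qn^{1/k}+F(\hat s),
\end{equation}
where
\[
T(x):=xs-n\phi(s)+\frac12\log\frac{2\pi}n-\frac{\lambda(s)}2,\qquad
F(\hat s):=\frac1{12}\fp_{\hat s}^{s_1}\lambda'^2ds-\Big[\frac{\log a}{12}+\frac{\lambda'}8\Big]_{\hat s}^{s_1}.
\]
\end{proposition}

\begin{proof}
For $s\in[\hat s,s_1]$, let $Y$ have density proportional to $e^{-nD_s}$, and put $w:=\min(\sigma,\eta)$. By \eqref{eq:lower} and \eqref{eq:small}, $nD_s(\pm w)\gtrsim1$. By Lemma~\ref{lem:convex}, $Y$ has exponential tails on the scale $w$. Hence $L$ is smooth near $x$, and differentiating \eqref{eq:L} gives
\[
L'(x)=s+\E Y=s+O(w),\qquad L'''(x)=\E(Y-\E Y)^3=O(w^3).
\]
It follows that
\[
\int_N^n|L'''|\,dx\lesssim\int_{\hat s}^{s_1}w^3\sigma^{-2}ds\leq\int_{\hat s}^{s_1}w\,ds\simeq0 .
\]
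The Euler--Maclaurin formula \eqref{eq:EM} therefore yields
\begin{equation}\label{eq:afterEM}
\sum_{j=N+1}^nL(j)\simeq\int_N^nL\,dx+\frac12[L]_N^n+\frac1{12}[s]_{\hat s}^{s_1}.
\end{equation}
We insert \eqref{eq:split}. Here $\log a=s+\lambda$ and $d(xs-n\phi)=s\,dx$, and $R\simeq0$ at both endpoints by Lemma~\ref{lem:laplace}. Thus
\[
\int_N^nL\,dx=\int_N^n\Big(T-\frac s2\Big)dx+\int_{\hat s}^{s_1}naR\,ds,\qquad
\frac12[L]_N^n\simeq\int_N^n\frac s2\,dx-\frac14[s+\lambda]_{\hat s}^{s_1}.
\]
For $|s-s_*|\geq\eta$, Lemma~\ref{lem:laplace} gives $naR=b+O(\sigma)$. Together with \eqref{eq:small} and Proposition~\ref{prop:critical}, this shows that
\[
\int_{\hat s}^{s_1}naR\,ds-\mathfrak c_m\varkappa_Qn^{1/k}\simeq\fp_{\hat s}^{s_1}b\,ds
=\frac1{12}\fp_{\hat s}^{s_1}\lambda'^2ds+\Big[\frac s{12}+\frac\lambda6-\frac{\lambda'}8\Big]_{\hat s}^{s_1}.
\]
Substituting the last two displays into \eqref{eq:afterEM} gives \eqref{eq:sum}.
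\end{proof}

Next we identify the leading terms. The mean of $\log|z-z'|$ over the circles $|z|=e^{s/2}$ and $|z'|=e^{s'/2}$ is $\frac12\max(s,s')$. Hence $I_Q[\mu_Q]=\int_S(\phi-s\phi')a\,ds$. Since also $E_Q[\mu_Q]=\int_S\lambda a\,ds$, we obtain
\begin{equation}\label{eq:leading}
\int_0^nT\,dx-n\log2=-n^2I_Q[\mu_Q]-\frac12n\log n+n\Big[\frac{\log(\pi/2)}2-\frac12E_Q[\mu_Q]\Big].
\end{equation}
The term $-n\log2$ accounts for the factors $\pi^n$ in \eqref{eq:L} and $(2\pi)^n$ in \eqref{eq:main}.

\subsection{Annulus case}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $r_0>0$]
Here $N=0$ and $\hat s=s_0$. Since $a=r^2\Delta Q/4$, $\lambda'=r\Lambda/2$ and $ds=2\,dr/r$, we have $F(s_0)=\mathcal F_Q[\mathbb A_{r_0,r_1}]$. So \eqref{eq:main} follows from \eqref{eq:L}, \eqref{eq:sum} and \eqref{eq:leading}.
\end{proof}

\subsection{Disk case}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $r_0=0$]
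Put $\ell:=\log(n\Delta Q(0)/4)$. As $s\to-\infty$, each of $a$, $\phi'$ and $\phi-q(0)$ is asymptotic to $e^s\Delta Q(0)/4$, and $\lambda'=O(e^{s/2})$. Fix $N$ and let $n\to\infty$. Then $na(\hat s)\to N$, and $s=\log x-\ell+o(1)$ uniformly for $0<x\leq N$. Hence, with the same uniformity,
\begin{align}
F(\hat s)&=\mathcal F_Q[\mathbb D_{r_1}]+\tfrac1{12}\log(N/n)+o(1),\label{eq:Fdisk}\\
T(x)&=x\log x-x+\tfrac12\log(2\pi)-(x+\tfrac12)\ell-nq(0)+o(1).\label{eq:Tdisk}
\end{align}
For $1\leq j\leq N$, the substitution $e^t=v/n$ in \eqref{eq:L} gives
\begin{equation}\label{eq:Ldisk}
L(j)=\log\bigg(n^{-j}\int_0^\infty v^{j-1}e^{-nq(\sqrt{v/n})}dv\bigg)=\log\Gamma(j)-j\ell-nq(0)+o(1).
\end{equation}
This follows by dominated convergence. Indeed, $n\big(q(\sqrt{v/n})-q(0)\big)$ tends to $v\Delta Q(0)/4$. It is also at least $cn\log(1+v/n)$, which increases with $n$, because the convex increasing function $\phi$ satisfies $\phi(t)-q(0)\geq c\log(1+e^t)$.

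We sum \eqref{eq:Ldisk} and subtract the integral of \eqref{eq:Tdisk}. The terms in $\ell$ and $q(0)$ cancel, and \eqref{eq:barnes} gives
\[
\begin{aligned}
\sum_{j=1}^NL(j)-\int_0^NT\,dx
&\simeq\sum_{j=1}^N\log\Gamma(j)-\frac{N^2}2\log N+\frac34N^2-\frac N2\log(2\pi)\\
&\simeq\zeta'(-1)-\frac1{12}\log N .
\end{aligned}
\]
Adding this to \eqref{eq:sum} and using \eqref{eq:Fdisk}, we find
\[
\sum_{j=1}^nL(j)\simeq\int_0^nT\,dx+\mathfrak c_m\varkappa_Qn^{1/k}+\zeta'(-1)-\frac1{12}\log n+\mathcal F_Q[\mathbb D_{r_1}].
\]
Neither side depends on $N$, so their difference tends to $0$ as $n\to\infty$. With \eqref{eq:L} and \eqref{eq:leading}, this is \eqref{eq:main}.
\end{proof}

\section{Discussion and outlook}

The proof explains why only one fractional power of $n$ appears before the constant term, however degenerate the circle is. For every $m$ the coefficient $b$ has just a double pole, so only two Taylor terms of $G$ in $s$ can produce a divergence. The first gives the term of order $n^{1/(2m+2)}$, and the second is odd.

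We have not tried to quantify the error $o(1)$. We have also not considered the scaling limit of the correlation kernel, which is a separate result of \cite{AL25}. It would be interesting to know whether summing before expanding also simplifies the transition in which the gap opens. There $\phi$ is no longer convex, and Lemma~\ref{lem:convex} would need a substitute.

\appendix

\section{Euler--Maclaurin and Barnes formulas}

For integers $N<n$ and $f\in\mathrm C^3([N,n])$, the Euler--Maclaurin formula \cite[\S2.10(i)]{DLMF} gives
\begin{equation}\label{eq:EM}
\sum_{j=N+1}^nf(j)=\int_N^nf\,dx+\Big[\frac f2+\frac{f'}{12}\Big]_N^n+O\bigg(\int_N^n|f'''|\,dx\bigg),
\end{equation}
with an absolute implied constant. The expansion of the Barnes function \cite[\S5.17]{DLMF} gives, as $N\to\infty$,
\begin{equation}\label{eq:barnes}
\sum_{j=1}^N\log\Gamma(j)=\frac{N^2}2\log N-\frac34N^2+\frac N2\log(2\pi)-\frac1{12}\log N+\zeta'(-1)+o(1).
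\end{equation}

\section{The constant term in the form of Allard and Lahiry}\label{app:constant}

Let $m=1$, and put
\[
C_1:=\frac{7r_*}{24},\qquad C_2:=\frac{r_*\,\partial_r^3\Delta Q(r_*)}{18\,\partial_r^2\Delta Q(r_*)}-\frac12,\qquad
H(r):=\frac{rC_2+C_1}{r-r_*}-C_2\log|r-r_*| .
\]
For the annulus, the constant term stated in \cite{AL25} is
\begin{equation}\label{eq:AL}
\int_{r_0}^{r_1}\bigg(-\frac7{24}r\Lambda^2+\frac r3\frac{\partial_r^2\Delta Q}{\Delta Q}-\frac{rC_2+C_1}{(r-r_*)^2}\bigg)dr
+\Big[-\frac{19}{48}r\Lambda-\frac{\log r}6+\frac{\log\Delta Q}4-H\Big]_{r_0}^{r_1}.
\end{equation}
For the disk, one sets $r_0=0$ and replaces the term $\frac16\log r_0$ by $-\frac1{12}\log(\Delta Q(0)/4)$.

Near $r_*$ the integrand is $-r_*(C_2+\frac{19}{24})(r-r_*)^{-2}+O(1)$. The integral is therefore an ordinary one only when $C_2=-\frac{19}{24}$, and in general we read it as a finite part. This is the reading under which the integration by parts producing it, in the proof of \cite[Lemma 5.4]{AL25}, is valid.

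Since $\partial_r^2\Delta Q/\Delta Q=\Lambda'+\Lambda^2$, the integrand equals
\[
\frac{r\Lambda^2}{24}+\frac d{dr}\Big(\frac{r\Lambda}3-\frac{\log\Delta Q}3+H\Big).
\]
On integrating the derivative, $H$ cancels. As $\frac13-\frac{19}{48}=-\frac1{16}$ and $\frac14-\frac13=-\frac1{12}$, expression \eqref{eq:AL} becomes \eqref{eq:FA}, and its disk version becomes \eqref{eq:FD}.

\end{document}
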